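\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\HOD}{HOD}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\upharpoonright}

\title{Free LD-algebras at I3 and beyond I0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that I3 alone yields a free LD-algebra of embeddings on more than one generator, and in fact on as many generators as there are embeddings. This number is always at least $2^{\aleph_0}$, and it is $2^\lambda$ under I2. Above I0, we define application on every model $L(N)$, and we construct a proper and a non-proper embedding that generate a free algebra. This answers two questions of Dimonte.
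\end{abstract}

\section{Introduction}

An LD-algebra is a set with a binary operation satisfying the left distributive law
\[
 a\cdot(b\cdot c)=(a\cdot b)\cdot(a\cdot c).
\]
Set theory supplies a natural example. The axiom I3 says that, for some limit ordinal $\lambda$, the set $\E_\lambda$ of nontrivial elementary embeddings $j:V_\lambda\prec V_\lambda$ is nonempty. These embeddings can be applied to one another, and application is left distributive. Laver \cite{Laver92} showed that each single embedding generates a free algebra. Call a subset of an LD-algebra \emph{free} if it freely generates a subalgebra. The next case is stated as a problem by Dimonte \cite{Dim19}.

\begin{Q}\label{Q1}
 Does I3 imply that $\E_\lambda$ has a free subset with two elements?
\end{Q}

Dimonte looked for new algebras in Woodin's hierarchy of models $L(E^0_\alpha)$, which lies above I0. His main theorem is that the weakly proper embeddings of $L(E^0_\alpha)$ form an LD-algebra, provided that this model satisfies $V=\HOD_{V_{\lambda+1}}$ and $\operatorname{cof}(\Theta)>\lambda$. In one such model he exhibits a proper and a non-proper embedding, neither of which generates the other, and he poses a second problem.

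\begin{Q}\label{Q2}
 Can a proper and a non-proper embedding form a free pair?
\end{Q}

The closest later work is by Brooke-Taylor, Cramer and Miller Edwards \cite{BCM}. They obtain a free pair in $\E_\lambda$ from the stronger axiom I2, that is, from a $\Sigma^1_1$-elementary embedding, and they leave both questions open. An extension to $2^{\aleph_0}$ generators is reported in the introduction of \cite{CHMT}; we have not seen that proof or its hypothesis. We answer Question \ref{Q1} with the weakest possible hypothesis and the largest possible number of generators.

\begin{teo}\label{A}
 If $\E_\lambda\neq\emptyset$, then $\E_\lambda$ has a free subset of cardinality $|\E_\lambda|$. This cardinality is at least $2^{\aleph_0}$, and it is $2^\lambda$ if some member of $\E_\lambda$ is $\Sigma^1_1$-elementary.
\end{teo}

We take from \cite{BCM} the plan of building embeddings without common multiples by means of infinite compositions, a tool due to Laver \cite{Laver97} and developed by Cramer \cite{Cramer}. In \cite{BCM}, $\Sigma^1_1$-elementarity serves both to find such embeddings and to show that their images under a third embedding still have no common multiple. We replace it by a first-order property, absorption, which passes from an embedding to its multiples. To reach $|\E_\lambda|$ generators we combine absorption with the $\omega$-J\'onsson functions used in Kunen's inconsistency proof.

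Above I0, we remove both hypotheses from Dimonte's theorem: the weakly proper embeddings of every $L(N)$ form an LD-algebra (Theorem \ref{B}). In the models where he finds non-proper embeddings, we show that \emph{every} set of non-proper embeddings with a common restriction to $V_\lambda$ is free (Theorem \ref{fibre}). Finally, under the large cardinal assumption of his example, we answer Question \ref{Q2} positively (Theorem \ref{C}). The two embeddings even agree on $V_\lambda$, so their freeness cannot be detected at the level of I3.

\section{Preliminaries}

We work in ZFC. The pointwise image of $X$ under $f$ is $f[X]$, and $f^m$ is the $m$-fold composition of $f$.

By Kunen's theorem \cite{Kunen}, the critical sequence of any $u\in\E_\lambda$ is cofinal in $\lambda$. Looking at its last member below $\gamma$, we get:
\begin{equation}\label{cross}
 \text{if }\crt(u)<\gamma<\lambda,\text{ then }u(\delta)\geq\gamma\text{ for some }\delta<\gamma.
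\end{equation}
For $A\subseteq V_\lambda$ put $u(A)=\bigcup_{\xi<\lambda}u(A\cap V_\xi)$. Then $u:(V_\lambda,\in,A)\prec(V_\lambda,\in,u(A))$, and the same holds with finitely many predicates \cite{Laver95}. Application is $uv=u\cdot v=u(v)$, and $ua_1\dots a_p$ is bracketed from the left. We will use the identities
\[
 uv\circ u=u\circ v,\qquad (u\circ v)w=u(vw),\qquad \crt(uv)=u(\crt(v)).
\]
The \emph{multiples} of $u$ are the embeddings $ua_1\dots a_p$ with $p\geq0$ and $a_1,\dots,a_p\in\E_\lambda$.

\begin{teo}[Laver \cite{Laver92}]\label{laver}
 In $\E_\lambda$ there is no equality $u=ua_1\dots a_p$ with $p\geq1$, and every singleton is free.
\end{teo}

An \emph{expansion} of a term is obtained by finitely many replacements of a subterm $t_1(t_2t_3)$ with $(t_1t_2)(t_1t_3)$.

\begin{teo}[Dehornoy {\cite[Chapter V]{Dehornoy}}]\label{dehornoy}
 LD-equivalent terms have a common expansion. If $s$ and $t$ are inequivalent terms, then either one of them, say $t$, is equivalent to $sa_1\dots a_p$ with $p\geq1$, or
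 \[
  s\equiv_{LD}\bigl(c_1(\dots(c_rx))\bigr)a_1\dots a_p,\qquad t\equiv_{LD}\bigl(c_1(\dots(c_ry))\bigr)b_1\dots b_q
 \]
 for distinct variables $x,y$, some $r,p,q\geq0$, and some terms $c_i,a_i,b_i$.
\end{teo}

Taking $c=c_1\circ\dots\circ c_r$, the two theorems give the criterion behind \cite{BCM}.

\begin{cor}\label{criterion}
 A set $S\subseteq\E_\lambda$ is free provided that, for all distinct $u,v\in S$ and all $c\in\E_\lambda\cup\{\id\}$, the embeddings $cu$ and $cv$ have no common multiple.
\end{cor}

We turn to the larger models. The letter $N$ denotes a set with $V_{\lambda+1}\subseteq N=L(N)\cap V_{\lambda+2}$, and $\Theta=\Theta^{L(N)}$ is the supremum of the ordinals onto which $L(N)$ maps $V_{\lambda+1}$. We only consider embeddings $j:L(N)\prec L(N)$ for which $\rho(j)=j\res V_\lambda$ is in $\E_\lambda$. Such a $j$ fixes $\lambda$, $N$ and $\Theta$, and its action on $V_{\lambda+1}$ is determined by $\rho(j)$.

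The embedding $j$ is \emph{weakly proper} if every element of $L(N)$ has the form $j(f)(\rho(j))$ for a function $f\in L(N)$ with domain $V_{\lambda+1}$. In other words, $j$ is the ultrapower by $\{X\in N:\rho(j)\in j(X)\}$. It is \emph{proper} if, in addition, $\langle j^n(X):n<\omega\rangle\in L(N)$ for all $X\in N$. We write $\E(N)$ for the collection of weakly proper embeddings. Each of them is determined by its restriction to $N$, so we may treat $\E(N)$ as a set.

Woodin's hierarchy $\langle E^0_\alpha:\alpha<\Upsilon\rangle$ consists of sets $N$ as above, beginning with $E^0_0=L(V_{\lambda+1})\cap V_{\lambda+2}$. Its definition and the following facts are recalled in \cite[Section 2]{Dim19}.

\begin{teo}[Woodin \cite{Woodin}]\label{woodin}\
 \begin{enumerate}
  \item Every $j:L(N)\prec L(N)$ agrees on $N$ with a member of $\E(N)$.
  \item If $K\prec L(E^0_\eta)$ is a proper class and $E^0_0\subseteq K$, then the transitive collapse of $K$ is $L(E^0_\alpha)$ for some $\alpha\leq\eta$.
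  \item If $\eta<\Upsilon$ is a limit ordinal and $L(E^0_\eta)$ satisfies $V=\HOD_{V_{\lambda+1}}$ and $\operatorname{cof}(\Theta)>\lambda$, then every element of $E^0_\eta$ is $\Sigma_1$-definable in $L(E^0_\eta)$ from parameters in $\{V_{\lambda+1}\}\cup V_{\lambda+1}\cup\Theta$.
 \end{enumerate}
\end{teo}

\section{The LD-algebras at I3}

Assume that $\E_\lambda\neq\emptyset$. For $e\in\E_\lambda$ let $I(e)$ be the interval $[\alpha,\beta)$, where $\alpha=\crt(e)$ and $\beta=e(\alpha)$. Note that $\ran(e)\prec V_\lambda$ and $\ran(e)\cap V_\beta=V_\alpha$.

\begin{defin}
 Let $w,e\in\E_\lambda$ and $I(e)=[\alpha,\beta)$. We say that $w$ \emph{absorbs} $e$ if $w(z)\cap V_\beta\in\ran(e)$ for every $z\in V_\lambda$.
\end{defin}

\begin{lem}\label{inherit}
 Suppose that $w$ absorbs $e$, and let $I(e)=[\alpha,\beta)$.
 \begin{enumerate}
  \item The range of $w$ is disjoint from $I(e)$.
  \item If $a\in\E_\lambda$ and $\crt(wa)<\beta$, then $wa$ absorbs $e$.
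 \end{enumerate}
\end{lem}
\begin{proof}
 If $w(\xi)<\beta$, then $w(\xi)=w(\xi)\cap V_\beta\in\ran(e)$, so $w(\xi)<\alpha$. This proves the first part.

 Let $\gamma$ be least with $w(\gamma)\geq\beta$. Since $w(\crt(a))<\beta$, we have $\crt(a)<\gamma$. By \eqref{cross} there is $\delta<\gamma$ with $a(\delta)\geq\gamma$. Then $w(\delta)<\alpha$ by the first part, while $(wa)(w(\delta))=w(a(\delta))\geq\beta$. Given $z\in V_\lambda$, put $z_0=z\cap V_{w(\delta)}$. It follows that $z_0\in V_\alpha$ and
 \[
  (wa)(z)\cap V_\beta=(wa)(z_0)\cap V_\beta.
 \]
 Let $R=\{(y,t):y\subseteq V_\delta,\ t\in a(y)\}$. By elementarity,
 \[
  w(R)=\{(y,t):y\subseteq V_{w(\delta)},\ t\in (wa)(y)\}.
 \]
 As $\beta$ is a limit ordinal,
 \[
  (wa)(z_0)\cap V_\beta=\{t:(z_0,t)\in w(R)\cap V_\beta\}.
 \]
 Both $z_0$ and $w(R)\cap V_\beta$ belong to $\ran(e)\prec V_\lambda$. Hence so does this set.
\end{proof}

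A \emph{tower} is a sequence $\langle e_n:n<\omega\rangle$ in $\E_\lambda$ whose critical points converge to $\lambda$. An embedding absorbs the tower if it absorbs every $e_n$. Finitely many applications of Lemma \ref{inherit} give the following.

\begin{cor}\label{tail}
 If $u$ absorbs a tower, then each multiple of $u$ absorbs all but finitely many of its terms.
\end{cor}

There are two reasons why no embedding may absorb the tails of two given towers. Their intervals may leave no room for its range, or their terms may disagree about well-orderings.

\begin{defin}
 Let $I(e)=[\alpha,\beta)$ and $I(e')=[\alpha',\beta')$. We say that $e$ and $e'$ \emph{clash} if there is no well-ordering $W$ of any $V_\xi$, with $\beta,\beta'\leq\xi<\lambda$, such that $W\cap V_\beta\in\ran(e)$ and $W\cap V_{\beta'}\in\ran(e')$.

 Embeddings $u$ and $v$ are \emph{separated} if they absorb towers $\langle e_n\rangle$ and $\langle e'_n\rangle$, respectively, such that one of the following holds:
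 \begin{enumerate}
  \item[(i)] the intervals $I(e_n)$ and $I(e'_n)$, for $n<\omega$, together cover a final segment of $\lambda$;
  \item[(ii)] $e_n$ and $e'_n$ clash for infinitely many $n$.
 \end{enumerate}
\end{defin}

\begin{prop}\label{separated}
 If $u$ and $v$ are separated, then they have no common multiple, and $cu$ and $cv$ are separated for every $c\in\E_\lambda$. Consequently, pairwise separated embeddings are distinct and form a free set.
\end{prop}
\begin{proof}
 A common multiple $w$ would absorb $e_n$ and $e'_n$ for all large $n$. In case (i), Lemma \ref{inherit} would make $w[\lambda]$ bounded in $\lambda$, which is absurd. In case (ii), choose a large $n$ at which the towers clash. The image under $w$ of a well-ordering of a sufficiently large $V_\xi$ contradicts the clash.

 Absorption and clashing are first-order properties over $V_\lambda$, with the embeddings involved as predicates. Condition (i) is a first-order property of the sequence of endpoints of the intervals. So the towers $\langle ce_n\rangle$ and $\langle ce'_n\rangle$ witness that $cu$ and $cv$ are separated. The last assertion follows from Corollary \ref{criterion}.
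\end{proof}

To absorb a tower, we compose its terms.

\begin{lem}\label{limit}
 Let $\langle e_n\rangle$ be a tower with $I(e_n)=[\alpha_n,\beta_n)$ and $\beta_n\leq\alpha_{n+1}$ for all $n$. Put $u_0=\id$ and $u_{n+1}=e_n\circ u_n$. Suppose that for every $\xi<\lambda$ there is $n$ with $u_n(\xi)<\alpha_n$. Then $\langle u_n\rangle$ is pointwise eventually constant, and its limit $u\in\E_\lambda$ absorbs the tower.
\end{lem}
\begin{proof}
 If $z\in V_\xi$ and $u_n(\xi)<\alpha_n$, then every $e_m$ with $m\geq n$ fixes $u_n(z)$. Thus $u$ exists and is elementary, and it moves $\alpha_0$. For $m>n$ we have $\crt(e_m)\geq\beta_n$, so $e_m(y)\cap V_{\beta_n}=y\cap V_{\beta_n}$ for all $y$. Therefore
 \[
  u(z)\cap V_{\beta_n}=e_n(u_n(z))\cap V_{\beta_n}=e_n(u_n(z)\cap V_{\alpha_n}).\qedhere
 \]
\end{proof}

Fix $j\in\E_\lambda$ with the least possible critical point, and let $\langle\kappa_n\rangle$ be its critical sequence. Put $j_0=j$ and $j_{n+1}=j\cdot j_n$. Then $\crt(j_n)=\kappa_n$, and $j_n(\kappa_m)=\kappa_{m+1}$ for $m\geq n$.

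Let $A\subseteq\omega$ be infinite, with infinite complement $m_0<m_1<\cdots$. Lemma \ref{limit} applies to the tower $e_n=j_{m_n}$, because $u_n(\kappa_l)\leq\kappa_{l+n}$ and $m_n-n\to\infty$. Call the limit
\[
 j_A=\cdots\circ j_{m_2}\circ j_{m_1}\circ j_{m_0}.
\]

\begin{prop}\label{ad}
 If $A,B\subseteq\omega$ are infinite and $A\cap B$ is finite, then every multiple of $j_A$ is separated from every multiple of $j_B$. In particular, $\E_\lambda$ has a free subset of size $2^{\aleph_0}$.
\end{prop}
\begin{proof}
 By Corollary \ref{tail}, the first multiple absorbs $j_m$ for all large $m\notin A$, and the second does so for all large $m\notin B$. Since $I(j_m)=[\kappa_m,\kappa_{m+1})$, condition (i) holds. For the last assertion use an almost disjoint family of size $2^{\aleph_0}$.
\end{proof}

This already answers Question \ref{Q1}: the embeddings $\cdots\circ j_4\circ j_2\circ j_0$ and $\cdots\circ j_5\circ j_3\circ j_1$ form a free pair.

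To go past the continuum, we will code an arbitrary embedding into a tower. Different embeddings need not differ on the ordinals, and this is why condition (ii) is present. The next lemma uses the Erd\H{o}s--Hajnal theorem \cite[Section 23]{Kanamori}: for every infinite cardinal $\tau$ there is $f:[\tau]^\omega\to\tau$ that maps $[Y]^\omega$ onto $\tau$ whenever $Y\subseteq\tau$ has size $\tau$.

\begin{lem}\label{rigid}
 Let $x,x'\in\E_\lambda$, and let $\mu<\lambda$ be inaccessible. Suppose that $x\res V_\mu\neq x'\res V_\mu$ and $\sup x[\mu]=\sup x'[\mu]$. Then there is $\theta<\mu$ such that $x(\theta)=x'(\theta)$ and no well-ordering of $V_{x(\theta)+\omega}$ belongs to $\ran(x)\cap\ran(x')$.
\end{lem}
\begin{proof}
 For club many $\theta<\mu$ we have $\sup x[\theta]=\sup x'[\theta]$. Both embeddings are continuous at ordinals of cofinality $\omega$, so $D=\{\theta<\mu:x(\theta)=x'(\theta)\}$ is stationary. Choose $\theta\in D$ with
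 \[
  |D\cap\theta|=|V_\theta|=\theta\qquad\text{and}\qquad x\res V_\theta\neq x'\res V_\theta,
 \]
 and put $\tau=x(\theta)$.

 Suppose that a well-ordering $W$ of $V_{\tau+\omega}$ lies in both ranges. Since $|V_\tau|=\tau$, there is a function $f:[\tau]^\omega\to V_\tau$ that maps $[Y]^\omega$ onto $V_\tau$ for every $Y\subseteq\tau$ of size $\tau$. Take the $W$-least one. Then $f=x(f_0)=x'(f_1)$, where $f_0$ and $f_1$ have the same property for $\theta$. Given $z\in V_\theta$, choose $s\in[D\cap\theta]^\omega$ with $f_0(s)=z$. We have $x(s)=x[s]=x'[s]=x'(s)$, and hence
 \[
  x(z)=f(x(s))=f(x'(s))=x'(f_1(s)).
 \]
 By symmetry, $x[V_\theta]=x'[V_\theta]$. Both $x\res V_\theta$ and $x'\res V_\theta$ invert the transitive collapse of this set, so they are equal. This contradicts the choice of $\theta$.
\end{proof}

Call a family $S$ of embeddings \emph{bounded} if $\sup\{x(\xi):x\in S\}<\lambda$ for every $\xi<\lambda$. Compositions of members of two bounded families form a bounded family. So do applications, because $(ab)(\xi)\leq(ab)(a(\xi))=a(b(\xi))$.

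\begin{prop}\label{coding}
 For every bounded $S\subseteq\E_\lambda$ there is a family $\langle u_x:x\in S\rangle$ of pairwise separated embeddings.
\end{prop}
\begin{proof}
 We define $e_{x,n}$ by recursion on $n$, simultaneously for all $x\in S$. We put $u_{x,0}=\id$ and $u_{x,n+1}=e_{x,n}\circ u_{x,n}$, and each family $\{u_{x,n}:x\in S\}$ will be bounded.

 At stage $n$, choose first $m\geq1$ and then $l\geq1$ so that, for all $x\in S$,
 \[
  u_{x,n}(\kappa_n)<\kappa_m\qquad\text{and}\qquad u_{x,n}(\kappa_{n+m+1})<\kappa_{n+m+l}.
 \]
 Put $\mu=\kappa_{n+m}$ and $g=(j_{n+m})^l$. Thus $\crt(g)=\mu$ and $g(\mu)=\kappa_{n+m+l}$. Define
 \[
  \bar x=j^m\cdot x,\qquad y_x=g\cdot\bar x,\qquad d_x=u_{x,n}\cdot(j_n)^m,\qquad e_{x,n}=y_x\circ d_x.
 \]
 Boundedness is preserved. Write $I(e_{x,n})=[\alpha_{x,n},\beta_{x,n})$. Since $\crt(x)\geq\kappa_0$, we have
 \[
  \crt(d_x)=u_{x,n}(\kappa_n)<\kappa_m\leq\crt(\bar x)\leq\crt(y_x),
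 \]
 so $\alpha_{x,n}=u_{x,n}(\kappa_n)$. Also $u_{x,n+1}=y_x\circ u_{x,n}\circ(j_n)^m$. It follows that
 \begin{equation}\label{block}
  y_x(\mu)\leq\beta_{x,n}=y_x(u_{x,n}(\kappa_{n+m}))<y_x(u_{x,n}(\kappa_{n+m+1}))=\alpha_{x,n+1}.
 \end{equation}
 In particular $\alpha_{x,n+1}\in y_x[g(\mu)]$.

 For $\xi<\kappa_n$ we have $u_{x,n}(\xi)<\alpha_{x,n}$. So Lemma \ref{limit} gives an embedding $u_x$ that absorbs $\langle e_{x,n}:n<\omega\rangle$. Let $B_{x,n}=[\beta_{x,n},\alpha_{x,n+1})$. For fixed $x$, the intervals $I(e_{x,n})$ and $B_{x,n}$ partition $[\kappa_0,\lambda)$. Moreover $\beta_{x,n}\geq\kappa_m>\alpha_{x',n}$ for all $x,x'\in S$, so $B_{x,n}$ and $B_{x',n'}$ are disjoint whenever $n\neq n'$.

 \begin{claim}
  If $x\res V_{\kappa_n}\neq x'\res V_{\kappa_n}$, then either $B_{x,n}\cap B_{x',n}=\emptyset$, or $e_{x,n}$ and $e_{x',n}$ clash.
 \end{claim}
 \begin{proof}
  We use the notation of stage $n$. Applying $j^m$ gives $\bar x\res V_\mu\neq\bar x'\res V_\mu$.

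  Suppose first that $\sup\bar x[\mu]<\sup\bar x'[\mu]$. Choose $\zeta<\mu$ with $\bar x[\mu]\subseteq\bar x'(\zeta)$. Since $g$ fixes $\zeta$, applying $g$ gives $y_x[g(\mu)]\subseteq y_{x'}(\zeta)$. By \eqref{block},
  \[
   \alpha_{x,n+1}<y_{x'}(\zeta)<y_{x'}(\mu)\leq\beta_{x',n},
  \]
  so the two intervals are disjoint. The reverse inequality is symmetric.

  Now suppose that the suprema are equal, and take $\theta<\mu$ from Lemma \ref{rigid} for $\bar x$ and $\bar x'$. Applying $g$, we find that $y_x(\theta)$ and $y_{x'}(\theta)$ are the same ordinal $\tau$, and that no well-ordering of $V_{\tau+\omega}$ lies in $\ran(y_x)\cap\ran(y_{x'})$. Suppose that $W$ witnesses that $e_{x,n}$ and $e_{x',n}$ do not clash. Then
  \[
   W\cap V_{\beta_{x,n}}\in\ran(e_{x,n})\subseteq\ran(y_x),\qquad \tau+\omega=y_x(\theta+\omega)<\beta_{x,n}.
  \]
  Hence $W\cap V_{\tau+\omega}\in\ran(y_x)$. In the same way $W\cap V_{\tau+\omega}\in\ran(y_{x'})$, a contradiction.
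 \end{proof}

 If $x\neq x'$, the claim applies to all large $n$. If its second alternative occurs infinitely often, then (ii) holds. Otherwise $\bigcup_nB_{x,n}$ and $\bigcup_nB_{x',n}$ have bounded intersection, and (i) holds. In both cases $u_x$ and $u_{x'}$ are separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
 For $x\in\E_\lambda$ let $r_x(n)$ be the least $m$ with $x(\kappa_n)<\kappa_m$. For each $r\in\omega^\omega$ the set $S_r=\{x:r_x=r\}$ is bounded. Apply Proposition \ref{coding} to each $S_r$, obtaining an embedding $u_x$ for every $x\in\E_\lambda$. Fix pairwise almost disjoint infinite sets $A_r\subseteq\omega$, for $r\in\omega^\omega$, and put
 \[
  \Phi(x)=j_{A_{r_x}}\cdot u_x.
 \]
 Let $x\neq x'$. Then $\Phi(x)$ and $\Phi(x')$ are separated, by Proposition \ref{separated} if $r_x=r_{x'}$ and by Proposition \ref{ad} otherwise. So $\Phi$ is injective and its range is free. Proposition \ref{ad} also shows that $|\E_\lambda|\geq2^{\aleph_0}$.

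 The final count is a standard reflection argument. Let $k\in\E_\lambda$ be $\Sigma^1_1$-elementary, with critical sequence $\langle\mu_n\rangle$. For $\xi<\mu_0$, the $\Sigma^1_1$ statement that some member of $\E_\lambda$ has critical point in $(\xi,\mu_1)$ is witnessed by $k$. By elementarity, some member has critical point in $(\xi,\mu_0)$. Hence there is a $\mu_0$-sequence in $\E_\lambda$ with strictly increasing critical points below $\mu_0$.

 Code this sequence as a subset of $V_\lambda$ and apply $k^n$. For each $n\geq1$ this yields a set $H_n\subseteq\E_\lambda$ of size $\mu_n$ whose members have distinct critical points in $[\mu_{n-1},\mu_n)$. For $\langle h_n\rangle\in\prod_{n\geq1}H_n$, the compositions $h_1\circ\dots\circ h_n$ are pointwise eventually constant, and their limit is in $\E_\lambda$. The critical point of the limit determines $h_1$. Cancelling $h_1$ on the left, we recover $h_2$, and so on. Thus $|\E_\lambda|\geq\prod_n\mu_n=2^\lambda=|V_{\lambda+1}|$.
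\end{proof}

\section{The LD-algebras beyond I0}

As in \cite{Dim19}, we define $j\cdot k$ by applying $j$ to pieces of $k$. The pieces must be elements of $L(N)$. With the following choice, no assumption on $N$ is needed.

Call $Z\in L(N)$ \emph{small} if it is empty or there is a surjection $\pi:V_{\lambda+1}\to Z$ in $L(N)$. For such $Z$ and any $k:L(N)\prec L(N)$, we have $k\res Z\in L(N)$. Indeed $k(\pi(b))=k(\pi)(k(b))$, and $k\res V_{\lambda+1}$ is definable from $\rho(k)\in V_{\lambda+1}$.

\begin{lem}\label{cover}
 An embedding $j:L(N)\prec L(N)$ is weakly proper iff the sets $j(Z)$, for $Z$ small, cover $L(N)$. In that case every small set is contained in $j(Y)$ for some small $Y$.
\end{lem}
\begin{proof}
 One direction holds because $j(f)(\rho(j))\in j(\ran(f))$. Conversely, suppose that $z=j(\pi)(a)$, where $\pi\in L(N)$ has domain $V_{\lambda+1}$. For $b\in V_{\lambda+1}$ put
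 \[
  f(b)=\pi(\{y:\exists t\in a\ (y,t)\in b\}).
 \]
 Then $j(f)(\rho(j))=j(\pi)(\{y\in V_\lambda:j(y)\in j(a)\})=z$.

 For the last assertion, let $\pi\in L(N)$ map $V_{\lambda+1}$ onto $Z$, and choose a small $Y_0$ with $\pi\in j(Y_0)$. The union $Y$ of the ranges of the functions in $Y_0$ with domain $V_{\lambda+1}$ is small, and $Z\subseteq j(Y)$.
\end{proof}

\begin{teo}\label{B}
 For every $N$, the formula
 \[
  j\cdot k=\bigcup\{j(k\res Z):Z\text{ small}\}
 \]
 makes $\E(N)$ a left cancellative LD-algebra, and $\rho:\E(N)\to\E_\lambda$ is a homomorphism.
\end{teo}
\begin{proof}
 Small sets are closed under finite unions. So $jk$ is a function, and its domain is $L(N)$ by Lemma \ref{cover}. For each formula, $L(N)$ satisfies that $k\res Z$ preserves it. The same is then true of $j(k\res Z)$, so $jk$ is elementary. Taking $Z=\{z\}$ gives $jk\circ j=j\circ k$, which implies left cancellation. Taking $Z=V_\lambda$ gives $\rho(jk)=\rho(j)\rho(k)$.

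 By Lemma \ref{cover}, the sets $j(k(Y))=(jk)(j(Y))$, for $Y$ small, cover $L(N)$. Each $j(Y)$ is small, so $jk$ is weakly proper.

 Finally, let $h\in\E(N)$, let $Y$ be small, and put $q=j(k(h\res Y))$. On the one hand,
 \[
  q=j\bigl((kh)\res k(Y)\bigr)\subseteq j\cdot(kh).
 \]
 On the other hand,
 \[
  q=(jk)\bigl(j(h\res Y)\bigr)=(jk)\bigl((jh)\res j(Y)\bigr)\subseteq(jk)\cdot(jh).
 \]
 The domains of these functions $q$ cover $L(N)$, so the left distributive law holds.
\end{proof}

\begin{rem}
 The operation does not depend on how $k$ is cut. If $X$ is any set with $k\res X\in L(N)$, then $j(k\res X)\subseteq jk$, because $j(X)$ is covered by the sets $j(X\cap Z)$ with $Z$ small.
\end{rem}

We next study the \emph{fibres} of $\rho$, that is, the sets $\{u\in\E(N):\rho(u)=e\}$.

Suppose that $L(N)\vDash V=\HOD_{V_{\lambda+1}}$. For $0<\xi<\Theta$, the model $L(N)$ has an ordinal definable surjection from $V_{\lambda+1}$ onto $\xi$: join, over all $b\in V_{\lambda+1}$, the least surjection ordinal definable from $b$, when there is one. Let $\pi_\xi$ be the least ordinal definable surjection. A cofinal map $f:V_{\lambda+1}\to\Theta$ would give the surjection $(b,b')\mapsto\pi_{f(b)}(b')$ onto $\Theta$. Therefore
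\begin{equation}\label{regular}
 \begin{gathered}
 \text{no inner model }P\text{ with }L(N)\subseteq P\text{ and }P\cap V_{\lambda+2}=N\\
 \text{contains a cofinal map }V_{\lambda+1}\to\Theta.
 \end{gathered}
\end{equation}
In particular $\Theta$ is regular in $L(N)$. From now on we assume the following condition, which implies that $L(N)\vDash V=\HOD_{V_{\lambda+1}}$:
\begin{itemize}
 \item[$(*)$] some surjection $F:\Theta\times V_{\lambda+1}\to N$ is definable in $L(N)$ from $\lambda$.
\end{itemize}
By Theorem \ref{woodin}(3), $(*)$ holds for $N=E^0_\eta$ whenever $\eta$ is a limit ordinal and $L(N)\vDash V=\HOD_{V_{\lambda+1}}$.

If $u\in\E(N)$ and $e=\rho(u)$, then
\begin{equation}\label{determine}
 u(\pi_\xi(b))=\pi_{u(\xi)}(e(b))\qquad\text{and}\qquad u(F(\xi,b))=F(u(\xi),e(b)).
\end{equation}
Within one fibre, therefore, the value $u(\xi)$ determines $u\res\xi$, and $u\res\Theta$ determines $u$.

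The criterion in the next lemma is due to Woodin, and the preservation of properness was observed in \cite{Dim19}. We include the proof because we need the ordinal $\varepsilon_u$.

\begin{lem}\label{properness}
 An embedding $u\in\E(N)$ is proper iff its fixed points are cofinal in $\Theta$. If $u$ is not proper, let $\varepsilon_u$ be least such that $u$ has no fixed point in $[\varepsilon_u,\Theta)$. Then $\langle u^n(\varepsilon_u):n<\omega\rangle$ is cofinal in $\Theta$.

 For $u,a\in\E(N)$, the embedding $ua$ is proper iff $a$ is. If they are not proper, then $\varepsilon_{ua}=u(\varepsilon_a)$.
\end{lem}
\begin{proof}
 Recall that $\omega$-sequences from $V_{\lambda+1}$ are coded in $V_{\lambda+1}$. If the fixed points are cofinal, each $X\in N$ is $F(\pi_\xi(b),b')$ for some fixed point $\xi$. Then $u^n(X)=F(\pi_\xi(u^n(b)),u^n(b'))$, so the orbit of $X$ is in $L(N)$.

 Suppose that the fixed points are bounded. If the orbit of $\varepsilon_u$ were bounded in $\Theta$, it would belong to $L(N)$ by the same coding, and its supremum would be fixed by $u$. So this orbit is cofinal, and by \eqref{regular} it is not in $L(N)$. Neither, then, is the orbit of a prewellordering of $V_{\lambda+1}$ of length $\varepsilon_u$. Thus $u$ is not proper.

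 Finally, $u$ sends fixed points of $a$ to fixed points of $ua$, so $ua$ is proper if $a$ is. If $a$ is not proper and $\varepsilon_a<\xi<\Theta$, then $\varepsilon_a$ is the least strict upper bound of the fixed points of $a\res\xi$. Hence $u(\varepsilon_a)$ is the least strict upper bound of the fixed points of $(ua)\res u(\xi)$. As $\xi$ is arbitrary, $ua$ is not proper and $\varepsilon_{ua}=u(\varepsilon_a)$.
\end{proof}

\begin{lem}\label{cancel}
 Let $u,v,a,b\in\E(N)$. If $\rho(u)=\rho(v)$, $a$ is not proper, and $ua=vb$, then $u=v$ and $a=b$.
\end{lem}
\begin{proof}
 Put $w=ua=vb$ and $e=\rho(u)$. By Lemma \ref{properness}, $w$ and $b$ are not proper, and $\varepsilon_w=u(\varepsilon_a)=v(\varepsilon_b)$. Therefore the ordinals
 \[
  \tau_n=w^n(\varepsilon_w)=u(a^n(\varepsilon_a))=v(b^n(\varepsilon_b))
 \]
 lie in both $\ran(u)$ and $\ran(v)$, and they are cofinal in $\Theta$. By \eqref{determine},
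 \[
  \ran(u)\cap\tau_n=\{\pi_{\tau_n}(e(z)):z\in V_{\lambda+1}\}=\ran(v)\cap\tau_n.
 \]
 So $u[\Theta]=v[\Theta]$, whence $u\res\Theta=v\res\Theta$ and $u=v$. Left cancellation gives $a=b$.
\end{proof}

For example, the proper $j$ and the non-proper $k$ of \cite{Dim19}, which agree on $V_\lambda$, satisfy $jk\neq kk$. This was left undecided there.

\begin{teo}\label{fibre}
 Assume $(*)$. The non-proper embeddings in any one fibre of $\rho$ form a free set.
\end{teo}
\begin{proof}
 Let $s$ and $t$ be terms with the same value, whose variables stand for distinct non-proper embeddings in the fibre over $e$. The \emph{shape} of a term is the result of identifying all its variables. Applying $\rho$, we see that the shapes of $s$ and $t$ have the same value at $e$. By Theorems \ref{laver} and \ref{dehornoy}, the shapes have a common expansion. Performing the same expansions on $s$ and $t$, we may assume that they have the same shape.

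 We show by induction on the shape that they are now identical. This is clear for variables. Let $s=s_1s_2$ and $t=t_1t_2$. The values of $s_1$ and $t_1$ lie in one fibre, and the value of $s_2$ is not proper by Lemma \ref{properness}. By Lemma \ref{cancel}, $s_i$ and $t_i$ have the same value for $i=1,2$, and the inductive hypothesis applies.
\end{proof}

This proof does not cover a proper generator. We will obtain one as a limit of non-proper embeddings, using the continuity of application.

\begin{lem}\label{continuity}
 Assume $(*)$. For every term $t$, every tuple $\vec u$ from $\E(N)$ and every $\xi<\Theta$, there is $\xi'<\Theta$ with the following property. If $\rho(v_i)=\rho(u_i)$ and $v_i\res\xi'=u_i\res\xi'$ for all $i$, then $t(\vec v)\res\xi=t(\vec u)\res\xi$.
\end{lem}
\begin{proof}
 By induction it suffices to treat a product $u_1u_2$. Take $\xi'=u_2(\xi)+1$. Then $v_1(\xi)=u_1(\xi)$, and both $v_1v_2$ and $u_1u_2$ send this ordinal to $u_1(u_2(\xi))$. They lie in one fibre, so by \eqref{determine} they agree below $u_1(\xi)\geq\xi$.
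\end{proof}

The existence theorem uses the following hypothesis.
\begin{itemize}
 \item[(H)] There is a limit ordinal $\eta<\Upsilon$ such that $N_0=E^0_\eta$ has a sharp, $L(N_0)\vDash V=\HOD_{V_{\lambda+1}}$, the model $P=L(N_0^\sharp)$ satisfies $P\cap V_{\lambda+2}=N_0$, and there is $i:P\prec P$ with $i\res V_\lambda\in\E_\lambda$.
\end{itemize}
This is the configuration from which Dimonte obtains non-proper embeddings. It holds whenever $L(E^0_\xi)\nvDash V=\HOD_{V_{\lambda+1}}$ for some $\xi<\Upsilon$ (see \cite{Dim11,Dim12}), which is the assumption made in \cite{Dim19}. Our proof uses only (H). It adapts the game of \cite{Dim12}, adding moves that create fixed points.

\begin{teo}\label{C}
 Assume \textup{(H)}. There are $\alpha<\Upsilon$, with $E^0_\alpha$ satisfying $(*)$, and a fibre $\mathcal F$ of $\rho:\E(E^0_\alpha)\to\E_\lambda$ such that:
 \begin{enumerate}
  \item the non-proper members of $\mathcal F$ form a free set of size $2^\lambda$;
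  \item for every countable set $S$ of non-proper members of $\mathcal F$, there is a proper $j\in\mathcal F$ such that $S\cup\{j\}$ is free.
 \end{enumerate}
\end{teo}
\begin{proof}
 Put $\Theta_0=\Theta^{L(N_0)}$, and let $\Gamma$ be the class of Silver indiscernibles for $L(N_0)$ over $N_0$. For a finite tuple $\vec z$ from $\Theta_0\cup V_{\lambda+1}$, let $\tp(\vec z)$ be the set of formulas satisfied in $L(N_0)$ by $\vec z$ together with an increasing tuple from $\Gamma$. The function $\tp$ is definable in $P$ from $N_0^\sharp$. Since $i$ fixes $N_0^\sharp$ and all sets of formulas, $\tp(i(\vec z))=\tp(\vec z)$.

 Work in $P$. A \emph{state} is a triple $\sigma=(e,p,\zeta)$ such that:
 \begin{itemize}
  \item $e\in\E_\lambda$, and $p$ is a finite partial function from $\Theta_0$ to $\Theta_0$;
  \item $\tp(\vec\xi,\vec b)=\tp(p(\vec\xi),e(\vec b))$ for all finite tuples $\vec\xi$ from $\dom(p)$ and $\vec b$ from $V_{\lambda+1}$;
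  \item $\zeta\in\dom(p)$ and $p(\zeta)>\zeta$.
 \end{itemize}
 Its \emph{height} is the largest ordinal in $\dom(p)\cup\ran(p)$. A state $(e,p',\zeta')$ with $p'\supseteq p$ is a \emph{$\delta$-jump} of $\sigma$ if $\zeta'=p(\zeta)$ and $p'(\zeta')>\delta$. It is a \emph{$\delta$-stop} of $\sigma$ if $p'$ has a fixed point above $\delta$.

 Let $G_0$ be the set of all states. Let $G_{\nu+1}$ consist of those $\sigma\in G_\nu$ that have both a $\delta$-jump and a $\delta$-stop in $G_\nu$ for every $\delta<\Theta_0$. Take intersections at limits, and let $G$ be the eventual value. If $\sigma\in G_\nu\setminus G_{\nu+1}$, call $\nu$ its \emph{rank}, and let $\delta(\sigma)$ be the least $\delta$ for which the requirement fails.

 Let $C$ be the set of limit ordinals $c\in(\lambda,\Theta_0)$ with these closure properties:
 \begin{enumerate}
  \item[(a)] if $\sigma\notin G$ has height below $c$, then $\delta(\sigma)<c$;
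  \item[(b)] if $\sigma\in G$ has height below $c$ and $\delta<c$, then $G$ contains a $\delta$-jump and a $\delta$-stop of $\sigma$, both of height below $c$;
  \item[(c)] every ordinal below $\Theta_0$ that is definable in $L(N_0)$ from elements of $c\cup V_{\lambda+1}\cup\Gamma$ is below $c$.
 \end{enumerate}
 Condition (c) is expressible using $\tp$. The states, tuples and formulas involving only ordinals below a given $\xi<\Theta_0$ can be indexed by $V_{\lambda+1}$ in $P$. So \eqref{regular} shows that $C$ is club in $\Theta_0$, of order type $\Theta_0$. It is definable in $P$ from $\lambda$ and $N_0^\sharp$. Hence its increasing enumeration satisfies $i(c_\xi)=c_{i(\xi)}$. Put
 \[
  \Theta=c_{\lambda\cdot\omega},\qquad\gamma_n=c_{\lambda\cdot n},\qquad e=i\res V_\lambda,\qquad\kappa=\crt(i).
 \]
 The $\gamma_n$ are fixed by $i$ and cofinal in $\Theta$, whereas each $c_{\lambda\cdot n+\kappa}$ is moved. Let $G^*$ be the set of states in $G$ with first coordinate $e$ and height below $\Theta$. By (b), each member of $G^*$ has a $\delta$-jump and a $\delta$-stop in $G^*$ for every $\delta<\Theta$.

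 \begin{claim}
  $G^*$ is nonempty.
 \end{claim}
 \begin{proof}
  Call a state \emph{true} if it has the form $(e,i\res s,\zeta)$, where $s\subseteq\Theta$ is finite and $\zeta=\max(s)$ is an element of $C$ moved by $i$. True states exist and have height below $\Theta$. We show that they all belong to $G$.

  Otherwise, choose a true $\sigma=(e,i\res s,\zeta)\notin G$ of least rank $\nu$. All true states then belong to $G_\nu$. The height of $\sigma$ is $\zeta'=i(\zeta)$, and $\zeta'<i(\zeta')\in C$. By (a), $\delta(\sigma)<i(\zeta')<\Theta$. Thus
  \[
   (e,\ i\res(s\cup\{\zeta'\}),\ \zeta')
  \]
  is a true $\delta(\sigma)$-jump of $\sigma$. Choose $\gamma_n$ above $\zeta$ and $\delta(\sigma)$, and put $\zeta''=c_{\lambda\cdot n+\kappa}$. Then
  \[
   (e,\ i\res(s\cup\{\gamma_n,\zeta''\}),\ \zeta'')
  \]
  is a true $\delta(\sigma)$-stop of $\sigma$. This contradicts the definition of $\delta(\sigma)$.
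 \end{proof}

 Now work in $V$. Let $K$ consist of the sets definable in $L(N_0)$ from elements of $\Theta\cup V_{\lambda+1}\cup\Gamma$. Since $L(N_0)\vDash V=\HOD_{V_{\lambda+1}}$, we have $K\prec L(N_0)$. By (c), $K\cap\Theta_0=\Theta$. The collapse of $K$ is the identity on $K\cap V_{\lambda+2}$, and its image is an inner model containing $V_{\lambda+1}$, so $E^0_0\subseteq K$. By Theorem \ref{woodin}(2), this image is $L(N)$ with $N=E^0_\alpha$ for some $\alpha\leq\eta$. By elementarity, $N$ satisfies $(*)$ and $\Theta^{L(N)}=\Theta$. Let $\mathcal F$ be the fibre of $\E(N)$ over $e$.

 \begin{claim}\label{lift}
  Let $(e,p_n,\zeta_n)\in G^*$ for $n<\omega$, with $p_n\subseteq p_{n+1}$. If the domain of $p=\bigcup_np_n$ is cofinal in $\Theta$, then a unique member of $\mathcal F$ extends $p$.
 \end{claim}
 \begin{proof}
  Every ordinal below $\Theta$ is $\pi_\xi(b)$ for some $\xi\in\dom(p)$ and $b\in V_{\lambda+1}$. Hence every element of $K$ is definable from $\dom(p)\cup V_{\lambda+1}\cup\Gamma$. Send the set defined by a formula from $\vec\xi,\vec b,\vec\iota$ to the set defined by the same formula from $p(\vec\xi),e(\vec b),\vec\iota$. Preservation of $\tp$ makes this a well-defined elementary embedding of $K$ into itself.

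  Collapse $K$ and apply Theorem \ref{woodin}(1). The resulting weakly proper embedding has the same action on $N$, and hence on $V_\lambda$ and on the lengths of prewellorderings in $N$. So it lies in $\mathcal F$ and extends $p$. Uniqueness follows from \eqref{determine}.
 \end{proof}

 Start with any $\sigma_0\in G^*$, and repeatedly choose a $\gamma_n$-jump $\sigma_{n+1}\in G^*$ of $\sigma_n=(e,p_n,\zeta_n)$. Then $\zeta_{n+2}>\gamma_n$, so Claim \ref{lift} gives $u\in\mathcal F$ with $u(\zeta_n)=\zeta_{n+1}$ for all $n$. This $u$ has no fixed point in $[\zeta_0,\Theta)$, so it is not proper.

 There are at least $\lambda$ choices for $\zeta_{n+2}$ at each step. Indeed, for every sufficiently large $\xi<\lambda\cdot\omega$, condition (b) provides a $c_\xi$-jump of height below $c_{\xi+1}$. Since $\zeta_n=u^n(\zeta_0)$, different sequences $\langle\zeta_n\rangle$ give different embeddings. Thus every state in $G^*$ starts chains leading to $\lambda^{\aleph_0}=2^\lambda$ non-proper embeddings. Conversely, $|\mathcal F|\leq|\Theta|^{\aleph_0}\leq2^\lambda$ by \eqref{determine}. Together with Theorem \ref{fibre}, this proves the first assertion.

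 For the second, enumerate as $(s_n,t_n)$ all pairs of inequivalent terms in the elements of $S$ and one further variable. We construct a new chain $\langle\sigma_n\rangle$ in $G^*$, starting anywhere. Given $\sigma_n$, take a chain of jumps from $\sigma_n$ that leads to a non-proper $u\notin S$. By Theorem \ref{fibre}, $s_n(u)\neq t_n(u)$. These two embeddings differ on $V_\lambda$ or on $\Theta$. By Lemma \ref{continuity} there is therefore $\xi<\Theta$ such that
 \[
  s_n(v)\neq t_n(v)\quad\text{for all }v\in\mathcal F\text{ with }v\res\xi=u\res\xi.
 \]
 Choose a state $(e,p,\zeta)$ on the chain of jumps with $\zeta\geq\xi$. By \eqref{determine}, every member of $\mathcal F$ that extends $p$ agrees with $u$ below $\xi$. Let $\sigma_{n+1}\in G^*$ be a $\gamma_n$-stop of this state.

 Claim \ref{lift} turns $\langle\sigma_n\rangle$ into an embedding $j\in\mathcal F$. Its fixed points are cofinal in $\Theta$, so it is proper. It satisfies $s_n(j)\neq t_n(j)$ for every $n$, so $S\cup\{j\}$ is free.
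\end{proof}

Taking $S$ to be a singleton answers Question \ref{Q2}.

\section{Open Problems}

Theorem \ref{A} identifies the largest size of a free subset of $\E_\lambda$, but we have computed that size only under I2.

\begin{Q}
 Does $\E_\lambda\neq\emptyset$ imply that $|\E_\lambda|=2^\lambda$?
\end{Q}

Our generators are all specially constructed. We do not know whether one of them can be prescribed.

\begin{Q}
 Does every $j\in\E_\lambda$ belong to a free pair?
\end{Q}

In Theorem \ref{C} the non-proper embedding can be any one in $\mathcal F$, but the proper embedding is built to fit it. To remove this restriction by the method of Theorem \ref{fibre}, one would need Lemma \ref{cancel} for a proper right factor.

\begin{Q}
 Assume $(*)$. Is every fibre of $\rho$ a free set? In particular, do a proper and a non-proper embedding that agree on $V_\lambda$ always form a free pair?
\end{Q}

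\begin{thebibliography}{99}

\bibitem{BCM} A. D. Brooke-Taylor, S. Cramer, S. K. Miller Edwards, \emph{A free two-generated left distributive algebra of elementary embeddings}. arXiv:2508.02244.

\bibitem{Cramer} S. Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}. Journal of Mathematical Logic \textbf{15} (2015).

\bibitem{CHMT} S. Cramer, M.-C. Ho, S. K. Miller Edwards, N. Trang, \emph{Free left distributive algebras and a canonical extension}. arXiv:2604.08768.

\bibitem{Dehornoy} P. Dehornoy, \emph{Braids and Self-Distributivity}. Progress in Mathematics 192, Birkh\"auser, 2000.

\bibitem{Dim11} V. Dimonte, \emph{Totally non-proper ordinals beyond $L(V_{\lambda+1})$}. Archive for Mathematical Logic \textbf{50} (2011), 565--584.

\bibitem{Dim12} V. Dimonte, \emph{A partially non-proper ordinal beyond $L(V_{\lambda+1})$}. Annals of Pure and Applied Logic \textbf{163} (2012), 1309--1321.

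\bibitem{Dim19} V. Dimonte, \emph{LD-algebras beyond I0}. Notre Dame Journal of Formal Logic \textbf{60} (2019), 395--405. arXiv:1701.01343.

\bibitem{Kanamori} A. Kanamori, \emph{The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{Kunen} K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}. Journal of Symbolic Logic \textbf{36} (1971), 407--413.

\bibitem{Laver92} R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}. Advances in Mathematics \textbf{91} (1992), 209--231.

\bibitem{Laver95} R. Laver, \emph{On the algebra of elementary embeddings of a rank into itself}. Advances in Mathematics \textbf{110} (1995), 334--346.

\bibitem{Laver97} R. Laver, \emph{Implications between strong large cardinal axioms}. Annals of Pure and Applied Logic \textbf{90} (1997), 79--90.

\bibitem{Woodin} W. H. Woodin, \emph{Suitable extender models II: beyond $\omega$-huge}. Journal of Mathematical Logic \textbf{11} (2011), 115--436.

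\end{thebibliography}

\end{document}
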